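\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Prim}{\operatorname{Pr}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\pf{\noindent {\bf Proof:  }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Layer formulas for Jantzen and Andersen filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

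\begin{abstract}
Let $U_q$ be a quantum group at a complex root of unity of odd order $l\geq h$
(prime to $3$ in type $G_2$). We refine the sum formulas for the Jantzen and
Andersen filtrations to formulas for each layer. In all types and for all
weights the layers are given by antispherical Kazhdan--Lusztig polynomials. The
Jantzen layers are semisimple, and for regular weights they are the radical layers.

For the corresponding algebraic group in characteristic $p$ we obtain a system
of inequalities whose last member is an equality, namely the sum formula. The
others can be strict. For $SL_4$ and every $p\geq 5$ we exhibit a Weyl module in
the lowest $p^2$-alcove where this happens and where a Jantzen layer fails to be
semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group in characteristic $p$, and
let $U_q$ be the quantum group of the same type at a complex root of unity of odd
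order $l$. In both settings a Weyl module has a Jantzen filtration, and the
homomorphisms from a Weyl module to a tilting module carry the filtration
introduced by Andersen in \cite{A97}. Formulas for the sum of the positive terms
were found in \cite{JCJ}, \cite{A83} and \cite{A00}. Andersen and Kulkarni
\cite{AK} gave them a common proof which needs no lower bound on $p$ or $l$.

A sum formula computes the valuation of the determinant of a Gram matrix. The
individual layers record all its elementary divisors, and they have long been
expected to be governed by Kazhdan--Lusztig polynomials, see \cite{A97}. In
category $\mathcal O$ this was proved by Beilinson and Bernstein \cite{BB} for the
Jantzen filtration and by Soergel \cite{S08} for the Andersen filtration. Shan
\cite{Sh} determined the multiplicities in the Jantzen layers of quantum Weyl
modules of type $A$. For general $U_q$ the recent paper \cite{BF} of Belkale and
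Fakhruddin records three statements as expected: the formula for the Andersen
layers, the semisimplicity of the Jantzen layers, and the equality of the Jantzen
and radical filtrations.

Assume that $l$ is at least the Coxeter number $h$, and prime to $3$ in type $G_2$.
We prove the first two statements for all weights and the third for regular
weights. In the notation of Section 2 our formulas (Theorems \ref{tilt} and
\ref{weyl}) read
\begin{align*}
\sum_j \dim\big(\bar F_\lambda(T_q(\mu))^j/\bar F_\lambda(T_q(\mu))^{j+1}\big)\,u^j
 &= n_{\lambda,\mu}(u),\\
\sum_j [\Delta_q^j(\mu)/\Delta_q^{j+1}(\mu):L_q(\lambda)]\,u^j
 &= u^{N-N(\mu)}\,n_{\mu,\tilde\lambda}(u^{-1}).
\end{align*}
Theorems 6.3 a) and 6.4 a) of \cite{AK} give the derivatives of the left hand
sides at $u=1$.

For $G$ we deduce a lower bound for every partial sum of the valuations of the
elementary divisors (Theorem \ref{mod}). For the full sum the bound is attained,
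and this is the modular sum formula. One might hope that the quantum layer formulas
hold for $G$ in the Jantzen region when $p$ is large. We show in Section 7 that
this is false, already for $SL_4$.

The proof is algebraic. We put Hermitian forms on tilting modules, as in
\cite{Ki}, and prove by induction that their signs alternate from layer to layer.
The plan of the induction comes from the Hodge theory of de Cataldo and Migliorini
\cite{dCM}, Elias and Williamson \cite{EW}, and especially Williamson \cite{W}.
We take from there the factorization of a Lefschetz operator as $d^*d$ and the
deformation of the forms by a real parameter. Here the operator is built from the
quantum Casimir element, and we work directly with translation functors. No
comparison with Soergel bimodules, perverse sheaves or affine Lie algebras is
needed. In particular, setting $u=1$ gives a new proof of Soergel's character
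formula for tilting modules \cite{S97}, \cite{S98}.

The induction runs in a regular block. So, unlike the sum formulas of \cite{AK},
our layer formulas leave the case $l<h$ open.

\section{Notation}

\subsection{Roots and alcoves}
Let $R$ be an irreducible root system with positive roots $R^+$, Weyl group $W$,
weight lattice $X$ and dominant weights $X^+$. We write $N=|R^+|$, let $\rho$ be
the half sum of $R^+$, and give the short roots square length $2$. In Sections
2--5 we fix an odd integer $l\geq h$, prime to $3$ in type $G_2$. For $\mu\in X$
we let $N(\mu)$ be the number of $\alpha\in R^+$ for which $l$ divides
$\langle\mu+\rho,\alpha^\vee\rangle$. The weight $\mu$ is regular if $N(\mu)=0$.

The affine Weyl group $W_l=W\ltimes l\Z R$ acts by the dot action. It is generated
by the set $S_l$ of reflections in the walls of the alcove $C$ containing $0$. We
denote its length function by $\ell$ and its Bruhat order by $\leq$, and we set
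$W^+=\{x\in W_l\mid x\cdot0\in X^+\}$. If $x\in W^+$, $s\in S_l$ and
$xs\notin W^+$, then $xs>x$ and $xs\in Wx$.

Put $f(x)=|x\cdot0+\rho|^2-|\rho|^2$. This is a multiple of $l$ which depends only
on $Wx$. We have
\begin{equation}\label{mono}
y\leq x\ \Longrightarrow\ f(y)\leq f(x),\quad\text{with equality only if }Wy=Wx.
\end{equation}
Indeed, if $x=ry>y$ for a reflection $r$, then $y\cdot0$ and $C$ lie on the same
side of the hyperplane of $r$, and $-\rho\in\bar C$.

\subsection{The quantum parameter}
Let $q\in\C$ have order $l$. Let $A=\C[[t]]$, with fraction field $K$ and
valuation $\nu$, and set $v=q\exp(\sqrt{-1}\,t)$. Thus $A$ is the completion of the
ring $\C[v]_{(v-q)}$ used in \cite{AK}. We extend complex conjugation to $A$ by
$\bar t=t$, so that $\bar v=v^{-1}$. A non-zero element of $\R[[t]]$ is called
positive if its first non-zero coefficient is positive.

Let $U_A$ be Lusztig's divided power quantum group over $A$. By a module we mean
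an integrable $U_A$-module which is free of finite rank over $A$. An index $q$
denotes reduction modulo $t$, and an index $K$ denotes extension of scalars to $K$.
Over $K$ all modules are semisimple.

Modules form a ribbon category, cf.\ \cite{L}, \cite{Ki}. The twist $\Theta$, or
quantum Casimir operator, acts by $v^{(\lambda,\lambda+2\rho)}$ on a highest weight
module of weight $\lambda$. Hence $z=(\Theta-\Theta^{-1})/(2\sqrt{-1})$ is a natural
endomorphism of all modules, and for $\lambda=x\cdot0$ it acts by
\begin{equation}\label{cas}
z_x=\sin(f(x)t)\in f(x)t+t^2\R[[t]].
\end{equation}

\subsection{Weyl modules and tilting modules}
For $\lambda\in X^+$ we have the Weyl module $\Delta(\lambda)$, the dual Weyl module
$\nabla(\lambda)$, the indecomposable tilting module $T(\lambda)$ and the simple
$U_q$-module $L_q(\lambda)$. Let $c_\lambda$ generate
$\Hom(\Delta(\lambda),\nabla(\lambda))$.

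For a tilting module $Q$ set $F_\lambda(Q)=\Hom(\Delta(\lambda),Q)$. The
$A$-modules $F_\lambda(Q)$, $\Hom(Q,\nabla(\lambda))$ and $\Hom(Q,Q')$, with $Q'$
tilting, are free and commute with base change. A homomorphism $Q\to Q'$ is
determined by its effect on the $F_\lambda(Q)$. Let $e_\lambda$ be a generator of
$F_\lambda(T(\lambda))$. Each $a\in F_\lambda(Q)$ has an extension
$\tilde a:T(\lambda)\to Q$, i.e., a homomorphism with $\tilde ae_\lambda=a$. See
\cite{A97}, \cite{AST} for these facts.

Write $\lambda=\lambda^0+l\lambda^1$ with $\lambda^0$ restricted, and set
$\tilde\lambda=2(l-1)\rho+w_0\lambda^0+l\lambda^1$, where $w_0$ is the longest element
of $W$. Then $T_q(\tilde\lambda)$ is both the projective cover and the injective
hull of $L_q(\lambda)$, see \cite{A92}, 5.8.

\subsection{Exponents}\label{exp}
Let $\phi:M\to M'$ be an injection of free $A$-modules of the same finite rank, with
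elementary divisors $t^{a_1},\dots,t^{a_n}$. We call $a_1\leq\dots\leq a_n$ its
exponents. The images of the $\phi^{-1}(t^jM')$ filter $M/tM$, and the $j$-th layer
has dimension $\#\{i\mid a_i=j\}$.

Taking $\phi=c_\mu$ we get the Jantzen filtration $\Delta_q^j(\mu)$. Taking for $\phi$
the map $F_\lambda(Q)\to\Hom(Q,\nabla(\lambda))^*$ given by composition we get the
Andersen filtration $\bar F_\lambda(Q_q)^j$ of
$\Hom_{U_q}(\Delta_q(\lambda),Q_q)$. In the latter case we set
$$a_\lambda(Q)=\sum_iu^{a_i}\in\Z[u].$$
This is additive in $Q$. If $c_\lambda$ factors through $Q$, then so does an
automorphism of $T(\lambda)$. Therefore $a_\lambda(T(\lambda))=1$ and
$a_\lambda(T(\mu))\in u\Z[u]$ for $\lambda\neq\mu$.

\subsection{Translation functors}\label{trans}
For $x\in W^+$ we use the index $x$ in place of $x\cdot0$, as in $\Delta_x$, $T_x$,
$F_x$ and $e_x$. Let $\omega\in\bar C\cap X$ have stabilizer $W_\omega$. Let $\pi$
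be translation from $0$ to $\omega$ and $\iota$ translation from $\omega$ to $0$.
Each is defined by tensoring with a tilting module and projecting to a linkage
class. We use the following standard facts, see \cite{APW}, Section 8, \cite{AKa},
Section 3, and \cite{RAG}, II.7, II.E and II.H.
\begin{enumerate}
\item[a)] Both functors are exact and preserve tilting modules, and $\pi$ is left
adjoint to~$\iota$.
\item[b)] We have $\pi\Delta_x\simeq\Delta(x\cdot\omega)$ if $x\cdot\omega\in X^+$, and
$\pi\Delta_x=0$ otherwise. The same holds for dual Weyl modules.
\item[c)] We have $\pi L_q(x\cdot0)\simeq L_q(x\cdot\omega)$ if $x\cdot\omega\in X^+$ and
$x$ is minimal in $xW_\omega$. Otherwise $\pi L_q(x\cdot0)=0$.
\item[d)] If $F_y(T_x)\neq0$, then $y\leq x$ and $y\cdot\omega\leq x\cdot\omega$. If
$x\cdot\omega\in X^+$ and $x$ is maximal in $xW_\omega$, then $\iota T(x\cdot\omega)$
has highest weight $x\cdot0$, with multiplicity one.
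\item[e)] For each $s\in S_l$ there is an $\omega$ with $W_\omega=\{1,s\}$.
\end{enumerate}

\subsection{Kazhdan--Lusztig polynomials}\label{KL}
The antispherical module is the free $\Z[u,u^{-1}]$-module with basis $\mathsf N_y$,
$y\in W^+$. For $s\in S_l$ it has an operator $C_s$ given by
$$\mathsf N_yC_s=\begin{cases}
\mathsf N_{ys}+u\mathsf N_y&\text{if }y<ys\in W^+,\\
\mathsf N_{ys}+u^{-1}\mathsf N_y&\text{if }ys<y,\\
0&\text{if }ys\notin W^+.\end{cases}$$
It has a duality which inverts $u$, fixes $\mathsf N_1$ and commutes with the $C_s$.
For $x\in W^+$ there is a unique self-dual element $\sum_yn_{y,x}\mathsf N_y$ in
$\mathsf N_x+\sum_yu\Z[u]\mathsf N_y$, see \cite{S97}, Theorem 3.1.

If $\lambda=y\cdot\omega$ and $\mu=x\cdot\omega$ are dominant, with $y$ maximal in
$yW_\omega$ and $x$ maximal in $xW_\omega$, we set $n_{\lambda,\mu}=n_{y,x}$. If
$\lambda\notin W_l\cdot\mu$ we set $n_{\lambda,\mu}=0$.

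\section{Hermitian forms}

\subsection{Lattices and degrees}
By a lattice we mean a free $A$-module $M$ of finite rank with an $A$-valued
Hermitian form which is non-degenerate over $K$. Such an $M$ has a
\emph{diagonal basis}, i.e., an orthogonal basis with
$\langle e_i,e_i\rangle=\pm t^{a_i}$. The number of $e_i$ with a given exponent and a
given sign is an invariant, because $t^{-j}\langle\ ,\ \rangle$ induces a non-degenerate
form on the $j$-th layer of $M/tM$. Define the \emph{degree} on $M_K$ by
$$\deg\Big(\sum_i\gamma_ie_i\Big)=\min_i\,(2\nu(\gamma_i)+a_i).$$
The elements of degree $\geq k$ form the submodule
$M^{\geq k}=\sum_{j\in\Z}(t^jM\cap t^{k-j}M^\vee)$, where $M^\vee\subset M_K$ is the
dual of $M$. So the degree depends only on $M$ and $M^\vee$.

A $K$-linear map has degree $\geq k$ if it raises all degrees by at least $k$. Note
that $\deg m\geq k$ if and only if $2\nu(\langle m,m'\rangle)\geq k+\deg m'$ for all
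$m'$. Hence a map and its adjoint have the same degree.

For even $m$ put $\sigma(m)=(-1)^{m/2}$. We call $M$ \emph{$n$-pure} if
$$a_i\equiv n \pmod 2\quad\text{and}\quad
\langle e_i,e_i\rangle=\sigma(n-a_i)\,t^{a_i}\quad\text{for all }i.$$
An orthogonal summand of an $n$-pure lattice is $n$-pure.

\subsection{Leading terms}\label{lead}
Suppose all exponents of $M$ are congruent to $n$ modulo $2$, and let $k$ run through
the integers of this parity. Multiplication by $t$ identifies the spaces
$M^{\geq k}/M^{\geq k+2}$ with a single complex vector space $H=H(M)$. Write $[m]_k$
for the class of $m\in M^{\geq k}$. We obtain a non-degenerate Hermitian form on $H$
by letting $([m]_k,[m']_{k'})$ be the constant term of
$t^{-(k+k')/2}\langle m,m'\rangle$.

A lattice $L$ with $M\subset L\subset M_K$ defines an increasing filtration
$$H_k=\{[m]_k\mid m\in L\cap M^{\geq k}\}.$$
Unless another $L$ is specified we take $L=M$. Set $\Prim_kH=H_k\cap H_{k-2}^\perp$.
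A map $\phi$ of degree $\geq j$ with $\phi(L)\subset L'$ induces a map $[\phi]:H\to H'$
with $[\phi]H_k\subset H'_{k+j}$ (the parities being compatible), and
$[\phi^*]=[\phi]^*$.

We call a basis $(g_i)$ of $L$ \emph{adapted} if the classes $[g_i]_{k_i}$, where
$k_i=\deg g_i$, form a basis of $H$. In that case
$\deg(\sum\gamma_ig_i)=\min(2\nu(\gamma_i)+k_i)$, and $H_k$ is spanned by the classes with
$k_i\leq k$. If $M$ is $n$-pure and $L=M$, then for all $k$
\begin{equation}\label{HR}
(\ ,\ )\text{ is non-degenerate on }H_k,\text{ and }
\sigma(n-k)(\ ,\ )\text{ is positive definite on }\Prim_kH.
\end{equation}

\begin{lemma}\label{GS}
If $L$ has an adapted basis and satisfies \eqref{HR} for all $k$, then $L$ is $n$-pure
and has the same degree function as $M$.
\end{lemma}

\pf Replace each $g_i$ by a suitable $\C$-linear combination of the
$t^{(k_i-k_j)/2}g_j$ with $k_j\leq k_i$. By \eqref{HR} we can achieve
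$$\langle g_i,g_j\rangle\in t^{(k_i+k_j)/2}\big(\sigma(n-k_i)\delta_{ij}+tA\big).$$
Now orthogonalize in order of increasing $k_i$. The coefficients used lie in $tA$, and
the classes $[g_i]_{k_i}$ do not change. After rescaling by units we have an adapted
diagonal basis with $\langle g_i,g_i\rangle=\sigma(n-k_i)t^{k_i}$. \qed

\subsection{Forms on tilting modules}
The algebra $U_A$ has a conjugate-linear anti-involution which interchanges
$E_i^{(n)}$ with $F_i^{(n)}$ and inverts $K_i$. All sesquilinear pairings of modules are
taken to be contravariant for it. The conjugate-linear dual $DM$ of a module $M$ is a
module with the same character. We have $D\Delta(\lambda)\simeq\nabla(\lambda)$ and
$DT(\lambda)\simeq T(\lambda)$. A \emph{Hermitian module} will mean a tilting module
with a perfect Hermitian form.

\begin{lemma}\label{forms}
\begin{enumerate}
\item[a)] The module $T(\lambda)$ has a perfect Hermitian form, unique up to isometry and
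sign.
\item[b)] If a Hermitian module has highest weight $\lambda$ with multiplicity one, then
$T(\lambda)$ is an orthogonal summand of it.
\end{enumerate}
\end{lemma}

\pf The ring $\End T(\lambda)$ is complete and local. So a pairing on $T(\lambda)$ is perfect
as soon as it is perfect on the $\lambda$-weight space. This gives b). It also gives
existence in a): scale a perfect pairing to have value $1$ on a highest weight vector and
take its Hermitian part. Two perfect Hermitian forms differ by a self-adjoint automorphism
$\gamma(1+\phi)$ with $\gamma\in\R^\times$ and $\phi$ in the radical. The binomial series
provides a self-adjoint square root of $1+\phi$. \qed

\medskip
On $\Delta(\lambda)$ we choose one of the two Hermitian forms with value $\pm1$ on a fixed
highest weight generator, and we call it $B_\lambda$. The signs will be specified later.
For a Hermitian module $Q$ the equation
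$\langle am,bm'\rangle=\langle a,b\rangle B_\lambda(m,m')$ makes $F_\lambda(Q)$ into a
lattice. Its exponents are those of Section \ref{exp}.

The dual $F_\lambda(Q)^\vee$ consists of the elements which pair integrally with
$\Hom(Q,\nabla(\lambda))$. Hence the degree on $F_\lambda(Q)_K$ does not depend on any
choice of forms. We say that $\phi:Q\to Q'$ has degree $\geq k$ if this holds on each
$F_\lambda(Q)_K$. Every homomorphism respects the $F_\lambda$ and their duals, so it has
degree $\geq0$.

We call $Q$ \emph{extendable} if, for all $\lambda$, each $a\in F_\lambda(Q)$ has an
extension $\tilde a$ of degree $\geq\deg a$. It is enough to check this on adapted bases,
and the property passes to direct summands. Extensions in an extendable module will always
be chosen in this way.

\begin{lemma}\label{cell}
Let $Q$ and $Q'$ be extendable Hermitian modules, and let $(e_{\lambda j})$ and
$(e'_{\lambda i})$ be diagonal bases of $F_\lambda(Q)$ and $F_\lambda(Q')$. Then the maps
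$\tilde e'_{\lambda i}\tilde e_{\lambda j}^{\,*}$ form a basis of $\Hom(Q,Q')$, and
$$\deg\Big(\sum\gamma^\lambda_{ij}\,\tilde e'_{\lambda i}\tilde e_{\lambda j}^{\,*}\Big)
=\min\big(2\nu(\gamma^\lambda_{ij})+\deg e'_{\lambda i}+\deg e_{\lambda j}\big).$$
\end{lemma}

\pf Modulo $t$ these maps are the cellular basis of \cite{AST}, Theorem 3.1. So they form
a basis by Nakayama's lemma. Let $k$ be the minimum on the right. The degree is clearly
$\geq k$. Suppose $k$ is attained at $(\lambda,i,j)$, with $\lambda$ maximal, and evaluate
the sum on $e_{\lambda j}$. The terms indexed by $\mu\not\geq\lambda$ vanish. Those with
$\mu>\lambda$ give elements of degree $>k+\deg e_{\lambda j}$. The remaining ones add up to
$\pm t^{\deg e_{\lambda j}}\sum_i\gamma^\lambda_{ij}e'_{\lambda i}$, up to a unit, and this has
degree $k+\deg e_{\lambda j}$. \qed

\subsection{A factorization}
A Hermitian module $Q$ in the linkage class of $0$ is called \emph{$n$-pure} if $F_y(Q)$ is
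$(n-\ell(y))$-pure for every $y\in W^+$. Multiplying the form by $\sigma(m)$ turns an
$n$-pure module into an $(n+m)$-pure one.

\begin{prop}\label{fact}
Assume that $T_x$ is extendable and that $T_y$ is $\ell(y)$-pure for all $y\leq x$ in $W^+$.
Let $\zeta\in\End T_x$ act on each $F_y(T_x)$ by a scalar $\zeta_y\in\tau_yt+t^2\R[[t]]$, where
$\zeta_x=0$ and $\tau_y>0$ for $y<x$. Then there exist an $(\ell(x)-1)$-pure orthogonal sum
$T'$ of modules $T_w$, $w<x$, with their forms multiplied by signs, and a map $d:T_x\to T'$
of degree $\geq1$ such that
$$([d]a,[d]a)=\tau_y(a,a)\quad\text{for all }y\text{ and all }a\in H(F_y(T_x)).$$
\end{prop}

\pf Normalize the generators so that $\langle e_y,e_y\rangle=1$, and expand $\zeta$ as in
Lemma~\ref{cell}. There is no term with index $x$, because $\zeta_x=0$. For $y<x$ all exponents
of $F_y(T_x)$ are positive. So modulo maps of degree $\geq3$ only the basis vectors $e_{yi}$ of
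degree $1$ contribute, and only through the constant terms of the coefficients.

These vectors satisfy $\langle e_{yi},e_{yi}\rangle=\sigma_yt$, where
$\sigma_y=\sigma(\ell(x)-\ell(y)-1)$. As $\zeta$ is self-adjoint, the coefficient matrices are
Hermitian. After a unitary change of the $e_{yi}$ we therefore have
\begin{equation}\label{diag}
\zeta\equiv\sum_{y,i}\sigma_y\gamma_{yi}\,\tilde e_{yi}\tilde e_{yi}^{\,*}
\quad\text{modulo degree}\geq3,\qquad\gamma_{yi}\in\R.
\end{equation}
Fix $e=e_{yi}$ and compute the coefficient of $t^2$ in $\langle e,\zeta e\rangle$. We get
$$\sigma_y\tau_y=\sigma_y\gamma_{yi}+\sum_{w>y,\ j}\sigma_w\gamma_{wj}\,(m_{wj},m_{wj}),
\qquad m_{wj}=[\tilde e_{wj}^{\,*}e]_2\in H(F_y(T_w))_2.$$
For $w>y$ the lattice $F_y(T_w)$ has no exponent $0$, so $m_{wj}$ lies in $\Prim_2$. Hence
$\sigma(\ell(w)-\ell(y)-2)(m_{wj},m_{wj})\geq0$. Since
$\sigma_w\,\sigma(\ell(w)-\ell(y)-2)=-\sigma_y$, we conclude that
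$$\gamma_{yi}=\tau_y+\sum_{w>y,\ j}\gamma_{wj}\,|(m_{wj},m_{wj})|.$$
By descending induction on $y$ all $\gamma_{yi}$ are positive.

Let $T'$ have one summand $T_y$ for each pair $(y,i)$, with its form multiplied by $\sigma_y$.
Let $d$ have components $\sqrt{\gamma_{yi}}\,\tilde e_{yi}^{\,*}$. Then $d^*d$ is the right hand
side of \eqref{diag}, and the proposition follows. \qed

\section{Crossing a wall}

\subsection{Translation of forms}\label{transforms}
\begin{lemma}\label{rule}
Let $\Phi$ be a translation functor. There is an $A$-linear rule which assigns to each
sesquilinear pairing of $M$ with $M'$ a pairing of $\Phi M$ with $\Phi M'$, is natural in $M$
and $M'$, and preserves Hermitian forms as well as perfect pairings.
\end{lemma}

\pf Our anti-involution reverses the coproduct. For a tilting module $V$ the braiding
therefore gives natural isomorphisms
$$D(V\otimes M)\simeq DM\otimes DV\simeq DV\otimes DM\simeq V\otimes DM.$$
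As $D$ preserves linkage classes, we get a natural isomorphism $j:\Phi D\to D\Phi$. Viewing a
pairing as a map $b:M'\to DM$, the rule $b\mapsto j_M\circ\Phi(b)$ is natural and preserves
perfect pairings. It preserves Hermitian forms if $j=j'$, where $j'_M=D(j_{DM})$.

The operation $j\mapsto j'$ is a conjugate-linear involution. So it fixes
$\gamma j+\bar\gamma j'$ for every $\gamma\in\C^\times$. This transformation is an isomorphism
unless $-\gamma/\bar\gamma$ is an eigenvalue of $j^{-1}j'$ modulo $t$ for some $M$. By
semisimplicity over $K$ all such eigenvalues occur already when $M$ is a Weyl module. They
form a countable set, so a suitable $\gamma$ exists. \qed

\medskip
Choose such rules for $\pi$ and $\iota$. For each $w\in W^+$ with $w\cdot\omega\in X^+$ fix an
isomorphism $\pi\Delta_w\simeq\Delta(w\cdot\omega)$. Let $Q$ and $S$ be Hermitian modules in the
linkage classes of $0$ and $\omega$, respectively. The functor $\pi$ and the adjunction give
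natural maps
$$\pi_w:F_w(Q)\to F_{w\cdot\omega}(\pi Q),\qquad
\iota_w:F_{w\cdot\omega}(S)\xrightarrow{\ \sim\ }F_w(\iota S).$$
Translate the form $B_w$ by $\pi$. Likewise translate $B_{w\cdot\omega}$ by $\iota$ and pull it
back along the unit $\Delta_w\to\iota\Delta(w\cdot\omega)$. The results are
$\kappa_wB_{w\cdot\omega}$ and $\kappa'_wB_w$ for some $\kappa_w,\kappa'_w\in\R[[t]]$. By naturality
\begin{equation}\label{kappa}
\langle\pi_wa,\pi_wb\rangle=\kappa_w\langle a,b\rangle,\qquad
\langle\iota_wa,\iota_wb\rangle=\kappa'_w\langle a,b\rangle.
\end{equation}
Moreover, $F_\lambda(\pi Q)_K$ is the orthogonal direct sum of the $\pi_wF_w(Q)_K$ with
$w\cdot\omega=\lambda$. The constants are non-zero, since the forms are non-degenerate.

Set $\beta_w=\kappa_w\kappa'_w$. This product does not depend on the signs of the $B_\lambda$.
Let $\eta:Q\to\iota\pi Q$ be the unit and $\epsilon:\pi\iota S\to S$ the counit. We have
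$\eta a=\iota_w\pi_wa$ for $a\in F_w(Q)$, and $\epsilon\pi_w\iota_wm=m$ for
$m\in F_{w\cdot\omega}(S)$. So \eqref{kappa} gives
\begin{equation}\label{adj}
\eta^*\iota_w\Big(\sum_{w'}\pi_{w'}a_{w'}\Big)=\beta_wa_w,\qquad
\epsilon^*m=\sum_{w'}\beta_{w'}^{-1}\pi_{w'}\iota_{w'}m,
\end{equation}
where $w'$ runs through $wW_\omega$.

\subsection{The constants for a wall}
For each $s\in S_l$ fix $\omega$ with $W_\omega=\{1,s\}$. In the rest of Section 4 we consider
one such $s$. The dominant weights in $W_l\cdot\omega$ are the $\bar y=y\cdot\omega$ with $y$ in
$$Y=\{y\in W^+\mid y<ys\in W^+\}.$$

\begin{lemma}\label{const}
For $y\in Y$ we have $\nu(\kappa_y)=\nu(\kappa'_{ys})=0$ and $\nu(\kappa_{ys})=\nu(\kappa'_y)=1$.
The forms on the modules $\iota S$ can be modified, keeping \eqref{kappa} and \eqref{adj} valid
with new constants, so that
$$\beta_w\equiv(f(ws)-f(w))\,t\pmod{t^2}\qquad\text{for }w\in\{y,ys\},\ y\in Y.$$
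\end{lemma}

\pf Modulo $t$ the map $\Delta_w\to D\Delta_w$ defined by $B_w$ has image $L_q(w\cdot0)$. By
\ref{trans} c) it follows that $\kappa_y$ is a unit and that $\kappa_{ys}\in tA$.

By \eqref{adj} the endomorphisms $\epsilon\epsilon^*$ and $\theta=\epsilon\circ\pi(z)\circ\epsilon^*$
of $S$ act on $F_{\bar y}(S)$ by the scalars
$$\beta_y^{-1}+\beta_{ys}^{-1}\qquad\text{and}\qquad
\theta_y=z_y\beta_y^{-1}+z_{ys}\beta_{ys}^{-1}.$$
Taking $S=T(\bar y)$ we see that both lie in $A$. As $\beta_{ys}\in tA$, the first gives
$\beta_{ys}/\beta_y\in-1+tA$. It also gives $\theta_y\in(z_y-z_{ys})/\beta_y+tA$. By \eqref{mono}
and \eqref{cas} we have $\nu(z_y-z_{ys})=1$. Hence $\nu(\beta_y)=\nu(\beta_{ys})=1$ and $\theta_y$ is
a unit. This proves the first statement.

Thus $\theta$ is a self-adjoint automorphism of $S$. Twist the form on $S$ by $-\theta$ before
applying the rule for $\iota$. This multiplies $\kappa'_y$ and $\kappa'_{ys}$ by $-\theta_y$, which
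gives the second statement. \qed

\medskip
We use the modified forms from now on. Then for every $w\in W^+$
\begin{equation}\label{eta}
\eta^*\eta\text{ acts on }F_w(Q)\text{ by a scalar in }(f(ws)-f(w))\,t+t^2\R[[t]].
\end{equation}
(If $ws\notin W^+$, then $F_w(\iota\pi Q)=0$ and $f(ws)=f(w)$.)

Once $B_y$ has been chosen we fix the sign of $B_{\bar y}$ by requiring $\kappa_y>0$. Then also
$\kappa'_y>0$. We call the pair $(y,s)$ \emph{oriented} if $\kappa_{ys}<0$, or equivalently
$\kappa'_{ys}>0$. This holds for exactly one of the two choices of $B_{ys}$. We call $S$
\emph{$n$-pure} if $F_{\bar y}(S)$ is $(n-\ell(y))$-pure for all $y\in Y$.

\begin{lemma}\label{out}
\begin{enumerate}
\item[a)] For $y\in Y$ the map $\iota_y$ raises degrees by $1$, and $\iota_{ys}$ preserves them.
Hence $\iota$ preserves the degrees of homomorphisms.
\item[b)] We have $\iota T(\bar y)\simeq T_{ys}$.
\item[c)] Suppose $(y,s)$ is oriented whenever $F_{\bar y}(S)\neq0$. Then $S$ is $n$-pure if and
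only if $\iota S$ is $(n+1)$-pure.
\end{enumerate}
\end{lemma}

\pf Parts a) and c) follow from \eqref{kappa} and Lemma \ref{const}. By a) the lattices
$F_w(\iota T(\bar y))$ have exactly one exponent $0$ between them, and it occurs for $w=ys$. So
b) follows from Section \ref{exp}. \qed

\medskip
We identify $T_{ys}$ with $\iota T(\bar y)$ in such a way that $e_{ys}=\iota_{ys}e_{\bar y}$.

\subsection{Translation onto the wall}\label{onto}
Let $Q$ be $n$-pure and extendable. Fix $y\in Y$ and put $r=n-\ell(y)$. If $F_{ys}(Q)\neq0$ we
assume that $(y,s)$ is oriented. Consider the lattices
$$M=\pi_yF_y(Q)\oplus\pi_{ys}F_{ys}(Q)\ \subset\ L=F_{\bar y}(\pi Q).$$
The degree function of $M$ will be called the \emph{split degree}. It is given by
$$\deg'(\pi_ya+\pi_{ys}b)=\min(\deg a,\ \deg b+1),$$
and it makes sense for any tilting module in place of $Q$. If $\phi$ has degree $\geq k$, then
so has $\pi(\phi)$ with respect to the split degrees. By \eqref{adj} we have
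$\deg'(\epsilon^*m)=\deg m-1$.

Write $H^w=H(F_w(Q))$. Then $H=H(M)=H^y\oplus H^{ys}$, and we give $H$ the filtration defined
by $L$.

\begin{lemma}\label{basis}
Let $(e_i)$ and $(b_j)$ be diagonal bases of $F_y(Q)$ and $F_{ys}(Q)$. There are elements
$g_j\in L$ with
$$g_j\in\beta_{ys}^{-1}\pi_{ys}b_j+\pi_yF_y(Q)_K\quad\text{and}\quad\deg'g_j=\deg b_j-1,$$
for instance $g_j=\pi(\tilde b_j)\epsilon^*e_{\bar y}$. Any such elements form, together with the
$\pi_ye_i$, an adapted basis of $L$. Consequently
\begin{equation}\label{filt}
H_k\cap H^y=H^y_k,\qquad H^{ys}_{k-1}\subset H_k,\qquad
H_k\text{ projects onto }H^{ys}_{k+1}.
\end{equation}
\end{lemma}

\pf The proposed $g_j$ have the required properties by \eqref{adj} and the remarks above. Let
$m=\pi_ya+\pi_{ys}b\in L$. Then $\beta_{ys}b=\eta^*\iota_{ys}m$ belongs to $F_{ys}(Q)$. After
subtracting an $A$-linear combination of the $g_j$ we may therefore assume $b=0$.

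The image of a non-zero map from $\Delta_q(y\cdot0)$ has $L_q(y\cdot0)$ as a quotient, and $\pi$
does not kill this simple module. So $\pi_y$ is injective modulo $t$, whence $a\in F_y(Q)$. Thus
we have a basis of $L$. Its classes are triangular with respect to $H^y\oplus H^{ys}$, so it is
adapted. This gives the first and the last statement in \eqref{filt}. The middle one holds because
$M\subset L$. \qed

\medskip
For a real number $\xi\geq1$ let $(\ ,\ )_\xi$ be the form on $H$ obtained from the form of
Section~\ref{lead} by multiplying it by $\xi$ on the summand $H^{ys}$. In terms of the forms
coming from $F_y(Q)$ and $F_{ys}(Q)$, for $a=a'+a''\in H^y\oplus H^{ys}$ we have
\begin{equation}\label{xi}
(a,a)_\xi=k_1(a',a')-\xi k_2(a'',a'').
\end{equation}
Here $k_1$ and $k_2$ are the constant terms of $\kappa_y$ and $-\kappa_{ys}/t$. They are positive
whenever the corresponding summand is non-zero.

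\subsection{The signs on the wall}
Let $(\mathrm P_n)$ be the following statement.
\begin{quote}
The forms $B_x$ with $\ell(x)\leq n$ have been chosen. For every $s\in S_l$, all pairs $(y,s)$
with $\ell(ys)\leq n$ are oriented. Each $T_x$ with $\ell(x)\leq n$ is extendable and has been
given an $\ell(x)$-pure form.
\end{quote}

\begin{prop}\label{main}
Assume $(\mathrm P_n)$, let $\ell(x)\leq n$, and apply Section \ref{onto} to $Q=T_x$, so that
$r=\ell(x)-\ell(y)$.
\begin{enumerate}
\item[a)] For all $y\in Y$, all $\xi\geq1$ and all $a\in H_k$ with $(a,H_{k-2})_\xi=0$ we have
$\sigma(r-k)(a,a)_\xi\geq0$.
\item[b)] If $xs>x$, then $\pi T_x$ is $\ell(x)$-pure, and its degree functions are the split
degrees.
\end{enumerate}
\end{prop}

\pf We use induction on $\ell(x)$.

{\it Case 1.} $xs<x$. By Lemmas \ref{forms} and \ref{out} we may assume that $T_x=\iota S$ as
Hermitian modules, with $S$ an $(\ell(x)-1)$-pure module. Then $E=H(F_{\bar y}(S))$ satisfies
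\eqref{HR} with $r-1$ in place of $n$. Identify $H$ with $E\oplus E$ by means of $\pi_y\iota_y$ and
$-\pi_{ys}\iota_{ys}$. By Lemma \ref{const} the form $(\ ,\ )_\xi$ becomes a positive multiple of
$(\ ,\ )\oplus-\xi(\ ,\ )$. In Lemma \ref{basis} we may take $g_j=\epsilon^*m_j$, with $(m_j)$ a
diagonal basis of $F_{\bar y}(S)$. This gives
$$H_k=\{(m+m')\oplus m\mid m\in E_{k+1},\ m'\in E_{k-1}\}.$$
Suppose $a=(m+m')\oplus m$ is orthogonal to $H_{k-2}$. This means that
$$m+m'-\xi m\perp E_{k-1}\qquad\text{and}\qquad m+m'\perp E_{k-3}.$$
Write $m=m_++m_-$ with $m_+\in\Prim_{k+1}E$ and $m_-\in E_{k-1}$. The first condition gives
$m'=(\xi-1)m_-$. The second then gives $m_-\in\Prim_{k-1}E$. So $(a,a)_\xi$ is a positive multiple
of
$$(\xi-1)\big(\xi(m_-,m_-)-(m_+,m_+)\big).$$
The form on $E$ has sign $\sigma(r-k)$ on $\Prim_{k-1}E$ and the opposite sign on $\Prim_{k+1}E$.
This proves a).

{\it Case 2.} $xs>x$. (We allow $xs\notin W^+$.) By \eqref{cas} and \eqref{eta} the endomorphism
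$z'=3z+2\eta^*\eta$ of $T_x$ acts on $F_w(T_x)$ by a scalar
$z'_w\in(f(w)+2f(ws))t+t^2\R[[t]]$. Set $\zeta=z'_x-z'$ and
$$\tau_w=f(x)-f(w)+2\big(f(xs)-f(ws)\big).$$
If $w<x$ then $ws\leq xs$. So \eqref{mono} gives $\tau_w>0$ for all $w<x$ in $W^+$. It also gives
\begin{equation}\label{tau}
\tau_y-\tau_{ys}=f(y)-f(ys)<0\quad\text{for }y\in Y.
\end{equation}
Let $d:T_x\to T'$ be the map which Proposition \ref{fact} attaches to $\zeta$. Fix $y\in Y$, and
let $H'$ be the analogue of $H$ for $T'$. The maps $\pi(d)$ and $\pi(d^*)$ induce maps $H\to H'$
and $H'\to H$ which raise the filtration index by one. We denote them by $d$ and $d^*$. They
respect the decompositions into two summands, so they are adjoint for every $\xi$.

We claim that $(\ ,\ )_\xi$ is non-degenerate on $H_k$ for all $k$ and all $\xi\geq1$. Let
$a=a'+a''\in H_k$ be orthogonal to $H_k$. By \eqref{filt} we have
$a''\in H^{ys}_{k+1}\subset H_{k+2}$, and therefore $a'\in H^y_{k+2}$. Since $H_k$ contains $H^y_k$
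and $H^{ys}_{k-1}$, we get
$$a'\in\Prim_{k+2}H^y,\qquad a''\in\Prim_{k+1}H^{ys}.$$
Next, $da\in H'_{k+1}$ is orthogonal to $H'_{k-1}$, because $d^*H'_{k-1}\subset H_k$. By induction
a) holds for the summands of $T'$. As $T'$ is $(\ell(x)-1)$-pure, it follows that
$$\sigma(r-k-2)\,(da,da)_\xi\geq0.$$
On the other hand $(a,a)_\xi=0$. So Proposition \ref{fact} and \eqref{xi} give
$$(da,da)_\xi=\tau_yk_1(a',a')-\tau_{ys}\xi k_2(a'',a'')=(\tau_y-\tau_{ys})\,k_1(a',a').$$
Now $\sigma(r-k-2)(\ ,\ )$ is positive definite on $\Prim_{k+2}H^y$. Hence \eqref{tau} forces $a'=0$.
Then $(a'',a'')=0$, and so $a''=0$ as well. This proves the claim.

The signature of $(\ ,\ )_\xi$ on $H_k$ is thus independent of $\xi\geq1$. We compute it for large
$\xi$. The subspace $H^y_k\subset H_k$ is non-degenerate. Its orthogonal complement in $H_k$ does
not depend on $\xi$, and by \eqref{filt} it projects isomorphically onto $H^{ys}_{k+1}$. On this
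complement $\xi^{-1}(\ ,\ )_\xi$ converges to $-k_2$ times the form of $H^{ys}_{k+1}$, which is
non-degenerate. The latter multiple has sign $\sigma(r-j)$ on $\Prim_{j+1}H^{ys}$. So the signature is
$$\sum_{j\leq k}\sigma(r-j)\big(\dim\Prim_jH^y+\dim\Prim_{j+1}H^{ys}\big)
=\sum_{j\leq k}\sigma(r-j)\dim(H_j/H_{j-2}),$$
where $j\equiv r$ modulo $2$. Comparing the results for $k$ and $k-2$, we see that
$\sigma(r-k)(\ ,\ )_\xi$ is positive definite on the orthogonal complement of $H_{k-2}$ in $H_k$. This
proves a). For $\xi=1$ it is \eqref{HR}, so b) follows from Lemmas \ref{GS} and \ref{basis}. \qed

\section{Layer formulas}

\subsection{Purity of tilting modules}
\begin{thm}\label{pure}
The forms $B_x$, $x\in W^+$, can be chosen so that $(\mathrm P_n)$ holds for all $n$.
\end{thm}

\pf The statement $(\mathrm P_0)$ is clear. Assume $(\mathrm P_n)$ and let $w\in W^+$ have length
$n+1$. Pick $s$ with $x=ws<w$, and choose $B_w$ so that $(x,s)$ is oriented.

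By Proposition \ref{main} the module $\pi T_x$ is $n$-pure. By Lemma \ref{forms} b) so is its summand
$S=T(\bar x)$. If $F_{\bar y}(S)\neq0$, then $y\leq x$, so $(y,s)$ is oriented. By Lemma \ref{out} the
module $T_w=\iota S$ is $(n+1)$-pure.

We check that $B_w$ does not depend on $s$. Two choices of $s$ give two forms on $T_w$, and these are
isometric up to a sign. Both make the non-zero lattice $F_x(T_w)$ $1$-pure, so the sign is $+$. Each
form restricts on $\Delta_w$ to a positive multiple of the corresponding $B_w$. So the two choices of
$B_w$ agree.

It remains to prove that $T_w$ is extendable. Let $y\in Y$ with $y\leq x$. By Proposition~\ref{main}
the degrees on $\pi T_y$ and on $\pi T_x$ are the split degrees. As $T(\bar y)$ is a summand of
$\pi T_y$, there are homomorphisms $\phi:T(\bar y)\to\pi T_y$ and $\psi:\pi T_y\to T(\bar y)$ with
$\phi e_{\bar y}=\pi_ye_y$ and $\psi\pi_ye_y=e_{\bar y}$. The elements $\pi_ye_i$ and $g_j$ of Lemma
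\ref{basis} have the extensions $\pi(\tilde e_i)\phi$ and $\pi(\tilde b_j)\epsilon^*$. These have degree
$\geq\deg e_i$ and $\geq\deg b_j-1$, respectively. Hence $\pi T_x$ is extendable, and so is $S$.

Now let $m\in F_{\bar y}(S)$. Then $\iota(\tilde m)$ is an extension of $\iota_{ys}m$ of degree
$\geq\deg m$. The unit $\eta:T_y\to\iota\pi T_y$ has degree $\geq1$, by Lemma \ref{out} a) and the formula
for the split degree. So $\iota(\tilde m\psi)\eta$ is an extension of $\iota_ym$ of degree $\geq\deg m+1$.
By Lemma~\ref{out}~a) these are the degrees required. \qed

\subsection{The layer formula for tilting modules}
\begin{thm}\label{tilt}
For all $\lambda,\mu\in X^+$ we have
$$\sum_{j\geq0}\dim\big(\bar F_\lambda(T_q(\mu))^j/\bar F_\lambda(T_q(\mu))^{j+1}\big)\,u^j
=n_{\lambda,\mu}(u).$$
\end{thm}

\pf The left hand side is $a_\lambda(T(\mu))$. For $Q$ in the linkage class of $0$ set
$[Q]=\sum_ya_y(Q)\mathsf N_y$. Let $x<xs\in W^+$ and $y\in Y$. Lemma \ref{basis}, Proposition \ref{main} b)
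and Lemma \ref{out} a) give
$$a_{ys}(\iota\pi T_x)=a_y(T_x)+u^{-1}a_{ys}(T_x),\qquad a_y(\iota\pi T_x)=u\,a_{ys}(\iota\pi T_x).$$
All other $a_w(\iota\pi T_x)$ vanish. In other words $[\iota\pi T_x]=[T_x]C_s$. The module $\iota\pi T_x$ is
the direct sum of $T_{xs}$ and some $T_y$ with $y<xs$. By induction every $[T_x]$ is therefore self-dual.
Sections \ref{exp} and \ref{KL} now give $a_y(T_x)=n_{y,x}$.

Let $\omega\in\bar C\cap X$ be arbitrary, and let $x$ be maximal in $xW_\omega$ with $x\cdot\omega\in X^+$.
By \ref{trans}~d) the module $T_x$ is a summand of $Q=\iota T(x\cdot\omega)$. So \eqref{kappa} shows that
$\kappa'_x$ is a unit. A further summand $T_w$ would give an exponent $0$ in $F_w(Q)$, and by \eqref{kappa}
this forces $w\in xW_\omega$. For such $w$ the lattice $F_w(Q)$ has rank one. But already $F_w(T_x)\neq0$,
because $F_y(T_x)$ and $F_{ys}(T_x)$ have the same rank whenever $xs<x$ (Lemma \ref{out}). Hence $Q=T_x$.

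If $y$ is also maximal in its coset and $y\cdot\omega\in X^+$, then $\kappa'_y$ is a unit too. We conclude that
$a_{y\cdot\omega}(T(x\cdot\omega))=a_y(T_x)=n_{y,x}$. \qed

\subsection{The layer formula for Weyl modules}
For a projective tilting module the Andersen filtration is dual to a Jantzen filtration. Relations of this
kind go back to \cite{A97}. We need the following version.

\begin{lemma}\label{trace}
Let $\lambda,\mu\in X^+$ and $P=T(\tilde\lambda)$. Identify $\End\Delta(\mu)$ with $A$. Then
$(\psi,a)\mapsto t^{N(\mu)-N}\psi a$ is a perfect $A$-valued pairing of $\Hom(P,\Delta(\mu))$ with $F_\mu(P)$.
\end{lemma}

\pf Let $\St=\Delta((l-1)\rho)$. The module $P$ is a summand of $\St\otimes V$ for
$V=T(\tilde\lambda-(l-1)\rho)$, so we may replace it by $\St\otimes V$. Adjunction turns $\psi$ and $a$ into maps
$\psi':\St\to\Delta(\mu)\otimes V^*$ and $a':\Delta(\mu)\otimes V^*\to\St$. The pairing $a'\psi'\in\End\St=A$ is
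perfect, because $\St_q$ is simple, projective and injective. Now $a'\psi'$ is the partial quantum trace of
$a\psi$. Taking the full quantum trace we get
$$\dim_v(\St)\,a'\psi'=\dim_v(\Delta(\mu))\,\psi a.$$
By Weyl's formula for the quantum dimension, and since $l\geq h$, we have $\nu(\dim_v\Delta(\mu))=N(\mu)$. In
particular $\nu(\dim_v\St)=N$. \qed

\begin{thm}\label{weyl}
Let $\mu\in X^+$.
\begin{enumerate}
\item[a)] For all $\lambda\in X^+$ we have
$$\sum_{j\geq0}[\Delta_q^j(\mu)/\Delta_q^{j+1}(\mu):L_q(\lambda)]\,u^j
=u^{N-N(\mu)}\,n_{\mu,\tilde\lambda}(u^{-1}).$$
\item[b)] Each layer $\Delta_q^j(\mu)/\Delta_q^{j+1}(\mu)$ is semisimple.
\item[c)] If $\mu$ is regular, then $\Delta_q^j(\mu)=\rad^j\Delta_q(\mu)$ for all $j$.
\end{enumerate}
\end{thm}

\pf a) Let $P=T(\tilde\lambda)$. Since $P_q$ is projective, $\Hom(P,-)$ is exact on integrable $U_A$-modules
which are finitely generated over $A$. So the left hand side counts the exponents of the map
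$\Hom(P,\Delta(\mu))\to\Hom(P,\nabla(\mu))$ induced by $c_\mu$.

Let $(e_i)$ be a diagonal basis of $F_\mu(P)$ with exponents $a_i$. Taking adjoints gives a conjugate-linear
bijection from $\Hom(P,\nabla(\mu))$ to $F_\mu(P)$. By Lemma \ref{trace} it takes $\Hom(P,\Delta(\mu))$ onto the
span of the elements $t^{N-N(\mu)-a_i}e_i$. The exponents in question are therefore the $N-N(\mu)-a_i$, and a)
follows from Theorem \ref{tilt}.

b) Assume first that $\mu\in W_l\cdot0$. The element $t^{N-a_i}e_i$ has degree $N+(N-a_i)$. So
$\Hom(P_q,\Delta_q^j(\mu))$ consists of the reductions of those $\psi:P\to\Delta(\mu)$ for which
$(c_\mu\psi)^*\in F_\mu(P)$ has degree $\geq N+j$. By Theorem \ref{pure} and Lemma \ref{cell} every
non-isomorphism between modules $T_x$ has degree $\geq1$. Hence composition with a non-isomorphism $P'_q\to P_q$
of indecomposable projectives sends $\Hom(P_q,\Delta_q^j(\mu))$ into $\Hom(P'_q,\Delta_q^{j+1}(\mu))$. The images
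of such non-isomorphisms span $\rad P_q$. Thus every map from $P_q$ to the $j$-th layer kills $\rad P_q$, and the
layer is semisimple.

In general write $\mu=y\cdot\omega$ with $y$ minimal in $yW_\omega$. By \ref{trans} b) and c) the exact functor
$\pi$ takes $c_{y\cdot0}$ to a unit multiple of $c_\mu$. So it takes Jantzen layers to Jantzen layers. It also
preserves semisimplicity.

c) By translation we may assume $\mu\in W_l\cdot0$. Part b) gives $\rad^j\Delta_q(\mu)\subset\Delta_q^j(\mu)$, and
by a) both sides vanish for $j>N$. For $j\leq N$ we use the theorem of Andersen and Kaneda (\cite{AKa}, Section 3)
that a regular indecomposable projective $U_q$-module is rigid of Loewy length $2N+1$. So for $P=T(\tilde\lambda)$
with $\lambda\in W_l\cdot0$ we have $\soc^jP_q=\rad^{2N+1-j}P_q$.

Let $\phi:T(\tilde\mu)\to\Delta(\mu)$ be a surjection. By a) the lattice $F_\mu(T(\tilde\mu))$ has a single basis
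vector $e$, of degree $N$, and $F_{\mu'}(T(\tilde\mu))=0$ unless $\mu'\geq\mu$. Comparing the effects on these
lattices, we find that $e_i\phi=\tilde e_i\tilde e^{\,*}$ up to a unit.

Suppose the reduction of $a=\sum\gamma_ie_i\in F_\mu(P)$ kills $\rad^j\Delta_q(\mu)$. Then the reduction of $a\phi$
has image in $\rad^{2N+1-j}P_q$. So it is a sum of composites of $2N+1-j$ non-isomorphisms between indecomposable
projectives. Hence $a\phi$ is congruent modulo $t$ to a homomorphism of degree $\geq2N+1-j$. By Lemma \ref{cell} we
get $\gamma_i\in tA$ whenever $a_i\leq N-j$. Since $P_q$ is the injective hull of $L_q(\lambda)$, this shows
$$[\Delta_q(\mu)/\rad^j\Delta_q(\mu):L_q(\lambda)]\leq\#\{i\mid N-a_i<j\}
=[\Delta_q(\mu)/\Delta_q^j(\mu):L_q(\lambda)].$$
So the inclusion is an equality. \qed

\section{Algebraic groups}

\subsection{Passing to characteristic $p$}
Let $G$ be the simply connected group with root system $R$ over an algebraically closed field of characteristic
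$p>2$, with $p>3$ in type $G_2$. Its filtrations are defined as in Section \ref{exp}, with $\Z_p$ and $p$ in place
of $A$ and $t$. From now on $\Delta(\mu)$ denotes a Weyl module for $G$. We let $a_1\leq\dots\leq a_n$ be either
\begin{enumerate}
\item[(i)] the exponents of the Andersen filtration on $\Hom_G(\Delta(\lambda),Q)$, where $Q$ is a tilting module
for $G$, or
\item[(ii)] the exponents of the Jantzen filtration on a fixed weight space of $\Delta(\mu)$.
\end{enumerate}
Let $\Lambda=\Z_p[[v-1]]$. Weyl modules, dual Weyl modules and tilting modules for $G$ lift to $U_\Lambda$, and the
relevant $\Hom$-spaces are free and commute with base change, see \cite{APW} and \cite{A98}. So in both cases there is
an $n\times n$ matrix $\Gamma$ over $\Lambda$ whose value at $v=1$ has exponents $a_i$.

For $r\geq1$ let $a^{(r)}_1\leq\dots\leq a^{(r)}_n$ be the exponents of $\Gamma$ over the localization of $\Lambda$ at
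the cyclotomic polynomial $\Phi_{p^r}$. They are the corresponding exponents for $U_q$ with $l=p^r$. (These are the
same over all fields containing $\Q(q)$.) They vanish for large $r$.

When $p^r\geq h$, and so for all $r$ when $p\geq h$, they are known explicitly. In case (ii) they are given by Theorem
\ref{weyl} a), which at $u=1$ also determines the simple characters. In case (i) Theorem \ref{tilt} gives
$$\sum_iu^{a_i^{(r)}}=\sum_\mu m_\mu\,n_{\lambda,\mu}(u),$$
where the $m_\mu$ solve the unitriangular system $(Q:\Delta(\lambda'))=\sum_\mu m_\mu n_{\lambda',\mu}(1)$,
$\lambda'\in X^+$.

\subsection{Partial sum formulas}
\begin{thm}\label{mod}
In both cases we have for $1\leq m\leq n$
$$a_1+\dots+a_m\ \geq\ \sum_{r\geq1}\big(a_1^{(r)}+\dots+a_m^{(r)}\big),$$
and equality holds for $m=n$.
\end{thm}

\pf Over a discrete valuation ring the sum of the $m$ smallest exponents is the least valuation of an $m\times m$
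minor. The $\Phi_{p^r}$ are pairwise non-associated primes in the factorial ring $\Lambda$. So each $m\times m$ minor of
$\Gamma$ is divisible by
$$\prod_{r\geq1}\Phi_{p^r}^{\,a_1^{(r)}+\dots+a_m^{(r)}}.$$
Setting $v=1$ and using $\Phi_{p^r}(1)=p$ we get the inequality.

In the residue field of any other height one prime of $\Lambda$, either $v$ is not a root of unity, or $v=1$ and the
characteristic is $0$. The category of modules is then semisimple, so this prime does not divide $\det\Gamma$. Hence
for $m=n$ the product above equals $\det\Gamma$ up to a unit. \qed

\medskip
The $p$-adic valuation of an integer is the number of $r\geq1$ for which $p^r$ divides it. So when we insert the quantum
sum formulas, the case $m=n$ becomes Corollary 5.1 and Theorem 5.2 of \cite{AK}. The other cases bound the tails of
these sums.

\begin{cor}\label{tail}
Suppose $\langle\mu+\rho,\alpha^\vee\rangle\leq p^2$ for all $\alpha\in R^+$, and let $q$ have order $p$. Then for every
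$k\geq0$ we have, coefficient by coefficient,
$$\sum_{j>k}\ch\Delta^j(\mu)\ \leq\ \sum_{j>k}\ch\Delta_q^j(\mu),$$
with equality for $k=0$.
\end{cor}

\pf By the linkage principle $a_i^{(r)}=0$ for $r\geq2$. On a given weight space the left hand side is
$\sum_i\max(a_i-k,0)=\max_m\sum_{i>m}(a_i-k)$, and similarly for the right hand side. Now apply Theorem \ref{mod}. \qed

\section{An example}

We show that the inequalities of Section 6 cannot be replaced by equalities, however large $p$ is. The example was
suggested by Williamson's observation (\cite{W}, Sections 1.6 and 8.4) that the Jantzen filtration of a Verma module for
$\mathfrak{sl}_4$ depends on the direction of the deformation. For a Weyl module the part of that direction is played by
the second $p$-adic digit of the highest weight.

\begin{prop}\label{ex}
Let $G=SL_4$ and $p\geq5$, and let $q$ have order $p$. Let $\mu$ have coordinates
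$(a,b,c)=(p-1,\ p(p-3)/2,\ 2p-1)$ with respect to the fundamental weights, so that
$\langle\mu+\rho,\alpha^\vee\rangle<p^2$ for all $\alpha\in R^+$.
\begin{enumerate}
\item[a)] In the weight $\mu-\alpha_1-\alpha_2-\alpha_3$ the exponents are $0,0,2,2$ for $\Delta(\mu)$ and $0,0,1,3$ for
$\Delta_q(\mu)$.
\item[b)] The $G$-module $\Delta^2(\mu)/\Delta^3(\mu)$ is not semisimple.
\end{enumerate}
\end{prop}

\pf a) Let $m$ be a highest weight generator. Over $\Z_p$ the weight space is spanned by the vectors
$m_{ij}=F_1^iF_3^jF_2F_1^{1-i}F_3^{1-j}m$ with $i,j\in\{0,1\}$. The commutation relations give for the contravariant form
\begin{equation}\label{gram}
\langle m_{ij},m_{i'j'}\rangle=(a+ii')(c+jj')\big(b+(1-i)(1-i')+(1-j)(1-j')\big).
\end{equation}
The determinant is $a^2c^2b(a+b+1)(b+c+1)(a+b+c+2)$. It has $p$-adic valuation $4$. In particular the $m_{ij}$ form a
basis.

Note that $p$ divides $a+1$, $b$ and $c+1$. The form is perfect on the span of $m_{10}$ and $m_{00}$. The vectors $m_{11}$
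and $m'=m_{10}-m_{01}$ pair into $p\Z_p$ with this span. So projecting them to its orthogonal complement does not change
their Gram matrix modulo $p^2$. By \eqref{gram} we have, modulo $p^2$,
$$\langle m_{11},m_{11}\rangle\equiv\langle m_{11},m'\rangle\equiv0,\qquad
\langle m',m'\rangle\equiv-\big((a+1)+2b+(c+1)\big)=-p^2\equiv0.$$
Hence the exponents are $0,0,2,2$.

In the quantum case \eqref{gram} holds with each of the three factors replaced by the corresponding Gaussian integer. If
$p$ divides $k$, then $[k\pm1]\equiv\pm1$ modulo $t$, and $[k]\equiv k\gamma t$ modulo $t^2$, where
$\gamma=2\sqrt{-1}/(q-q^{-1})$. The same computation now gives $\langle m',m'\rangle\equiv-p^2\gamma t\not\equiv0$ modulo
$t^2$. So the exponents begin with $0,0,1$. Their sum is $4$ by Corollary \ref{tail}.

b) Put $m''=F_1F_2m$. The vector $m''-\frac b{b+1}F_2F_1m$ is orthogonal to $F_2F_1m$, and its square length is
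$b(a+b+1)/(b+1)\in p^2\Z_p$. So the reduction of $m''$ lies in $\Delta^2(\mu)$. It is a maximal vector, since
$E_1m''=(a+1)F_2m$ and $E_2m''=bF_1m$.

If the layer were semisimple, the image of $m''$ would generate a submodule which is simple or zero. Its weight takes the
value $c+1=2p$ on $\alpha_3^\vee$, so $F_3$ would kill this image. But $F_3m''=m_{11}$ is non-zero modulo $p$, and by a) the
module $\Delta^3(\mu)$ vanishes in the weight of $m_{11}$. \qed

\begin{rem}
The weight $\mu$ is singular, but this is not essential. Let $\mu'$ be a weight in the alcove which has $\mu$ in its upper
closure. Translation from $\mu'$ to $\mu$ preserves Jantzen layers and semisimplicity, as in the proof of Theorem
\ref{weyl} b). So $\Delta^2(\mu')/\Delta^3(\mu')$ is not semisimple either. For $p\geq11$ we have
$\langle\mu'+\rho,\alpha^\vee\rangle<p(p+5)/2\leq p(p-h+2)$ for all $\alpha\in R^+$, so $\mu'$ lies in the Jantzen region.
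\end{rem}

\end{document}
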